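\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\tN}{\mathtt{N}}
\newcommand{\tX}{\mathtt{X}}
\newcommand{\tY}{\mathtt{Y}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\wT}{\widetilde{\mathsf{T}}}
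\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oLa}{\overline{\Lambda}}
\newcommand{\oX}{\overline{\mathtt{X}}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\per}{\mathsf{per}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Torsion pairs for graded gentle algebras]{Torsion pairs in the perfect derived category of a graded gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coelho Sim\~oes and Pauksztello characterised the torsion pairs in the triangulated category generated by a spherical object, which is the perfect derived category of the graded dual numbers. We classify the torsion pairs in the perfect derived category of every finite-dimensional graded gentle algebra. They correspond to sets of graded arcs satisfying a Ptolemy condition and a fountain condition, together with an arbitrary set of nonzero scalars for each `neutral' closed curve. We deduce classifications of all t-structures and all co-t-structures.
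\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

Derived categories of graded gentle algebras are a meeting point of representation theory and symplectic geometry. They include the derived categories of types $A$ and $\widetilde{A}$, the discrete derived categories that are not of Dynkin type \cite{Vo}, and the partially wrapped Fukaya categories of graded surfaces with a stop on each boundary component \cite{HKK,LP}. Their indecomposable objects are described by curves on a surface \cite{HKK,OPS}. Graded arcs give \emph{strings}, and each graded closed curve gives a one-parameter family of tubes of \emph{bands}.

Torsion pairs \cite{IY} are a common generalisation of t-structures, co-t-structures and semi-orthogonal decompositions. Their description by sets of arcs goes back to Ng \cite{Ng}, who treated the cluster category of type $A_\infty$. Coelho Sim\~oes and Pauksztello \cite{CSP} generalised her theorem to the category $\sT_w$ generated by a $w$-spherical object, for every $w\in\bZ$. For $w\neq 1$ their answer consists of a Ptolemy condition and a condition on fountains, and for $w=1$ it is a short list. There are also classifications for many cluster categories and their relatives; see \cite{Ch,CZZ,Fr,GHJ,HJR1,HJR2,ZZZ}.

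Fix an algebraically closed field $\kk$. Then $\sT_w$ is the perfect derived category of the graded gentle algebra $\kk[x]/(x^2)$ with $|x|=w$. For other gentle algebras, the results we know of concern special algebras or special torsion pairs. They cover t-structures and co-t-structures for the Kronecker algebra \cite{GKR,JP}, bounded ones in discrete derived categories \cite{BPP}, and semi-orthogonal decompositions for ungraded gentle algebras \cite{KS,HLZ}. Our main result has neither restriction.

\begin{introtheorem}\label{thm:A}
Let $A$ be a finite-dimensional graded gentle algebra. The torsion pairs $(\sX,\sY)$ in $\per(A)$ are in bijection with the pairs $(\tX,U)$ in which
\begin{enumerate}
\item $\tX$ is a set of graded arcs on the surface of $A$ satisfying the Ptolemy condition and the fountain condition;
\item $U$ is any subset of $\tN(\tX)\times\kk^*$, where $\tN(\tX)$ is the set of graded closed curves that are limits of arcs of $\tX$ but receive no crossing of degree zero from an arc of $\tX$.
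\end{enumerate}
The indecomposable objects of $\sX$ are the strings given by $\tX$, the bands in the tubes indexed by $U$, and all bands on the limit curves that are not in $\tN(\tX)$.
\end{introtheorem}

The terms are defined in Definitions~\ref{def:diagram} and~\ref{def:neutral}, and the precise statement is Theorem~\ref{thm:main}. We call the curves in $\tN(\tX)$ \emph{neutral}. They have no counterpart in $\sT_w$, which contains no bands. Our second result needs no boundedness hypothesis.

\begin{introtheorem}\label{thm:B}
Let $(\sX,\sY)$ be the torsion pair corresponding to $(\tX,U)$.
\begin{enumerate}
\item It is a t-structure if and only if $\Sigma\tX\subseteq\tX$. In this case the neutral curves are simple, pairwise disjoint and pairwise non-homotopic, so there are finitely many.
\item It is a co-t-structure if and only if $\Sigma^{-1}\tX\subseteq\tX$. In this case there are no neutral curves. In particular, the poset of co-t-structures does not depend on $\kk$.
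\end{enumerate}
\end{introtheorem}

The approach of \cite{CSP} is to compute middle terms of extensions. In $\per(A)$ the extension spaces can have arbitrarily large dimension, and we avoid this computation. Instead we show that a torsion pair lifts to the universal cover of the surface, where everything is locally of type $A$. We then determine the ways in which the bands can be put back. From the literature on gentle algebras we use the model of the disc and the list of indecomposable objects, with the Auslander--Reiten triangles of bands (Theorem~\ref{thm:objects}).

Several ideas come from earlier work. Our fountain condition is modelled on the conditions PC1 and PC2 of Gratz, Holm and J\o rgensen \cite{GHJ}. Periodic diagrams on a cover were used for tubes in \cite{BBM,HJR2}, and the treatment of bands as periodic lines follows Dowbor and Skowro\'nski \cite{DS}. Sets of scalars attached to closed curves occur in Chan and Demonet's classification of torsion classes in the \emph{module} category of a gentle algebra \cite{CD}, which is the closest abelian analogue of Theorem~\ref{thm:A}.

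\section{Torsion pairs, extension closure and approximations}\label{sec:torsion}

In this section $\sC$ is a $\kk$-linear, Hom-finite, Krull--Schmidt triangulated category. Subcategories are taken to be full and closed under isomorphisms, finite sums and summands. We write $D=\Hom_\kk(-,\kk)$ and $\hom=\dim_\kk\Hom$.

A pair of subcategories $(\sX,\sY)$ is a \emph{torsion pair} if $\Hom(\sX,\sY)=0$ and each object $t$ lies in a triangle $x\to t\to y\to\Sigma x$ with $x\in\sX$ and $y\in\sY$. It is a \emph{t-structure} if $\Sigma\sX\subseteq\sX$ and a \emph{co-t-structure} if $\Sigma^{-1}\sX\subseteq\sX$. A \emph{right $\sX$-approximation} of $t$ is a map $x\to t$ with $x\in\sX$ through which all maps from $\sX$ to $t$ factor. If every object has one, $\sX$ is \emph{contravariantly finite}. An approximation can be chosen \emph{minimal}, and then it vanishes on no nonzero summand of $x$.

\begin{proposition}[{\cite[Proposition 2.3]{IY}}]\label{prop:IY}
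A pair $(\sX,\sY)$ is a torsion pair if and only if $\sX$ is extension-closed and contravariantly finite and $\sY=\sX^\perp$. In this case $\sX={}^\perp\sY$.
\end{proposition}

For $\sT_w$ with $w\neq1$, the next lemma follows from \cite[Theorem 4.1]{CSP}. It holds in general, by a dimension count familiar from the theory of degenerations \cite{Ri}.

\begin{lemma}\label{lem:outer}
Let $\sX$ be a subcategory of $\sC$. Suppose that $e\in\sX$ for every triangle $a\to e\to b\to\Sigma a$ with $a,b\in\sX$ indecomposable. Then $\sX$ is extension-closed.
\end{lemma}

\begin{proof}
For objects $a,b$, let $a*b$ be the class of middle terms of triangles $a\to e\to b\to\Sigma a$. The operation $*$ is associative. Let $e$ be an extension of two objects of $\sX$. Then $e\in x_1*\cdots*x_n$ for some $n\geq0$ and some indecomposable $x_i\in\sX$. Choose such a sequence with $\hom(\bigoplus x_i,\bigoplus x_i)$ minimal. We show by induction on $k$ that
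\[
e\in(x_1\oplus\cdots\oplus x_k)*x_{k+1}*\cdots*x_n .
\]
The case $k=n$ proves the lemma.

If the claim holds for some $k<n$, then $e\in f*x_{k+2}*\cdots*x_n$, where $f$ is the cocone of a map $\eta\colon x_{k+1}\to\Sigma(x_1\oplus\cdots\oplus x_k)$. It suffices to show that $\eta=0$. Suppose that a component $\eta_j\colon x_{k+1}\to\Sigma x_j$ is nonzero. Its cocone $f'$ lies in $\sX$ by hypothesis, and $f\in(\bigoplus_{i\leq k,\,i\neq j}x_i)*f'$ by the octahedral axiom. Put $c=\bigoplus_{i\neq j,k+1}x_i$ and $s=x_j\oplus x_{k+1}$. Then $e$ is an iterated extension of the indecomposable summands of $c\oplus f'$. The long exact sequences of the triangle $x_j\to f'\to x_{k+1}\to\Sigma x_j$ give
\[
\hom(c\oplus f',c\oplus f')\leq\hom(c\oplus s,c\oplus f')<\hom(c\oplus s,c\oplus s).
\]
The second inequality is strict because the identity of $x_{k+1}$ does not lift to $f'$. This contradicts minimality.
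\end{proof}

\begin{lemma}\label{lem:AR}
Let $\sX$ be extension-closed and let $f\colon x\to t$ be a minimal right $\sX$-approximation. Suppose that $b$ is an indecomposable summand of $x$ with an Auslander--Reiten triangle $b\xrightarrow{u}e\to b\to\Sigma b$. Then $b$ is a summand of $t$.
\end{lemma}

\begin{proof}
Let $i\colon b\to x$ be the inclusion. If $fi$ is not a split monomorphism, then $fi=hu$ for some $h\colon e\to t$. Since $e\in\sX$, we have $h=fh'$ for some $h'\colon e\to x$, so $f(i-h'u)=0$. As $u$ lies in the radical, $i-h'u$ is a split monomorphism. This contradicts the minimality of $f$.
\end{proof}

\section{Perfect derived categories of graded gentle algebras}\label{sec:gentle}

\subsection{The surface and its universal cover}
Let $\Gamma$ be a finite connected graph with at least one edge. Suppose that the half-edges at each vertex are linearly ordered, and that each pair of consecutive half-edges carries an integer. These data define a graded algebra $A$ with one primitive idempotent for each edge. Its radical has as a basis the pairs $h<h'$ of half-edges at a common vertex. Such a pair is a morphism from the edge of $h$ to the edge of $h'$, and its degree is the sum of the integers between $h$ and $h'$. The composite of $h<h'$ and $h'<h''$ is $h<h''$, and all other products of pairs vanish.

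Every connected finite-dimensional graded gentle algebra arises in this way \cite[Section 1]{OPS}. Torsion pairs in a product are products of torsion pairs, so we lose nothing by assuming connectedness. We regard $A$ as a dg algebra with zero differential and write $\sT=\per(A)\subseteq\sD(A)$. This category is Hom-finite and Krull--Schmidt.

Thickening $\Gamma$ gives a compact oriented surface $S$. Each vertex is pushed to the boundary between its last and first half-edges, where it becomes a \emph{marked point}. The group $G=\pi_1(S)$ acts freely on the universal cover $\wG$ of $\Gamma$, which is a locally finite tree. The rule above associates to $\wG$ a graded category $\wA$ whose objects are the edges. Write $P_e$ for the module represented by an edge $e$, and put $\wT=\per(\wA)$.

The push-down functor $\pi$ from dg $\wA$-modules to dg $A$-modules is left adjoint to the pull-up functor $\pi^*$. Both preserve quasi-isomorphisms, so they are also adjoint on derived categories. We have $\pi(\wT)\subseteq\sT$, $\pi g\simeq\pi$ for $g\in G$, and $\pi^*\pi\simeq\bigoplus_{g\in G}g$. Thus for $x,y\in\wT$ there are isomorphisms, compatible with composition,
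\begin{equation}\label{eq:cover}
\Hom(\pi x,\pi y)\simeq\bigoplus_{g\in G}\Hom(x,gy)\simeq\bigoplus_{g\in G}\Hom(gx,y).
\end{equation}

\subsection{Strings and bands}
Let $(e_i)$ be the edges of a non-empty path without backtracking in $\wG$. The path may be finite, or infinite in both directions, in which case we call it a \emph{line}. Consecutive edges are joined by exactly one basis morphism, in one direction or the other. A \emph{grading} is a choice of integers $n_i$ for which these morphisms have degree one on $\bigoplus\Sigma^{n_i}P_{e_i}$. It is unique up to a common shift. The sum of these morphisms has square zero, so a graded path $\ell$ defines a dg module $N_\ell$. The complex $N_\ell(e)$ is finite-dimensional for each edge $e$.

A graded line $\ell$ is \emph{periodic} if its stabiliser in $G$ is non-trivial. The stabiliser is then infinite cyclic and equals that of the underlying line, and $\ell$ covers a primitive closed curve in $S$. We exclude the case that this curve is homotopic to a boundary component without marked points. A \emph{graded closed curve} is the $G$-orbit $\gamma$ of one of the remaining periodic graded lines.

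For each $\gamma$ fix $\ell\in\gamma$ and a generator of its stabiliser. The generator induces an automorphism $\theta$ of $\pi N_\ell$, whose underlying graded space is free over $\kk[\theta^{\pm1}]$. For $\lambda\in\kk^*$ and $n\geq1$, the \emph{band} $B(\gamma,\lambda,n)$ is defined by the exact sequence
\begin{equation}\label{eq:band}
0\longrightarrow\pi N_\ell\xrightarrow{(\theta-\lambda)^n}\pi N_\ell\longrightarrow B(\gamma,\lambda,n)\longrightarrow0 .
\end{equation}
This is the usual band complex, with a Jordan block in one component of the differential. Pulling up \eqref{eq:band} gives
\begin{equation}\label{eq:pullup}
\pi^*B(\gamma,\lambda,n)\simeq\bigoplus_{m\in\gamma}N_m^{\,n}=\prod_{m\in\gamma}N_m^{\,n},
\end{equation}
where $G$ permutes the blocks as it permutes $\gamma$. The sum equals the product because only finitely many blocks are nonzero at each edge.

We use the following known result. For graded algebras see \cite[Section 2 and Appendices B and C]{OPS}, which builds on \cite{HKK}. The ungraded case is due to \cite{BM,Bo}.

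\begin{theorem}\label{thm:objects}
The following objects form a complete list, without repetitions, of the indecomposable objects of $\sT$:
\begin{enumerate}
\item the strings $\pi N_\ell$, one for each $G$-orbit of finite graded paths $\ell$;
\item the bands $B(\gamma,\lambda,n)$.
\end{enumerate}
Writing $B_n=B(\gamma,\lambda,n)$ and $B_0=0$, there are Auslander--Reiten triangles
\[
B_n\to B_{n-1}\oplus B_{n+1}\to B_n\to\Sigma B_n .
\]
\end{theorem}

We call $\{B_n\mid n\geq 1\}$ the \emph{tube} $(\gamma,\lambda)$. An extension-closed subcategory that contains one object of a tube contains all of them. For a band $B$ there is also an isomorphism
\begin{equation}\label{eq:serre}
D\Hom(B,Z)\simeq\Hom(Z,\Sigma B),\qquad\text{natural in }Z\in\sD(A).
\end{equation}
Indeed, since $B$ is perfect, the left-hand side is represented on $\sD(A)$ by $B\otimes^{\mathbf L}_ADA$. By the Auslander--Reiten triangle, its restriction to $\sT$ is represented by $\Sigma B$; see \cite[Section I.2]{RV}. The resulting map $\Sigma B\to B\otimes^{\mathbf L}_ADA$ is inverted by each $\Hom(\Sigma^iA,-)$, so it is an isomorphism.

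\section{The combinatorial model}\label{sec:model}

Adding the ends of $\wG$ to the universal cover of $S$ gives a closed disc. Identify its boundary with $\bR/\bZ$ and let $L\subseteq\bR$ be the preimage of the set of marked points. Write $p^\pm=p\pm1$ for a full turn. Each element of $L$ has an immediate predecessor and an immediate successor, namely its neighbours along the boundary of the surface.

Let $\oL$ be the Dedekind completion of the ordered set $L$, with the order topology. The elements of $\oL\setminus L$ are called \emph{gaps}. Points of $L$ are isolated in $\oL$, bounded intervals with endpoints in $L$ are compact and open, and each gap is a limit of elements of $L$ from either side. A lift to $\bR$ of an end of $\wG$ cuts $L$ at a gap. A sequence in $L$ that converges in $\bR$ to such a lift converges in $\oL$ to this gap. Put
\[
\oLa=\{(\alpha,\beta)\in\oL\times\oL\mid\alpha<\beta<\alpha^+\},\qquad\Lambda=\oLa\cap(L\times L),
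\]
with the product topology and the componentwise order. The elements of $\Lambda$ are called \emph{arcs}. For $z=(\alpha,\beta)\in\oLa$ define
\[
\Sigma z=(\beta,\alpha^+)\quad\text{and}\quad
\sH(z)=\{(\xi,\eta)\in\oLa\mid\beta^-<\xi\leq\alpha<\eta\leq\beta\}.
\]
We call $\sH(z)$ the \emph{Hom-hammock} of $z$. It is convex for the order, and it is compact and open if $z$ is an arc. The sets $\Sigma^i\sH(z)=\sH(\Sigma^iz)$, for $i\in\bZ$, are pairwise disjoint.

\begin{proposition}\label{prop:model}
For a suitable orientation of the circle, the indecomposable objects of $\wT$ can be identified with $\Lambda$, compatibly with $\Sigma$, so that $(p,q)$ is a graded path between the images of $p$ and $q$ and the following hold.
\begin{enumerate}
\item We have $\hom(x,t)=1$ if $x\in\sH(t)$, and $\hom(x,t)=0$ otherwise.
\item For arcs $x,x'\in\sH(t)$, a nonzero map $x\to t$ factors through $x'$ if and only if $x\leq x'$.
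\item Let $a=(p,q)$ and $b=(p',q')$. Then $\Hom(b,\Sigma a)\neq0$ if and only if $p<p'\leq q<q'\leq p^+$. In this case the non-split extension is
\[
a\to(p,q')\oplus(p',q)\to b\to\Sigma a,
\]
where a pair that is not an arc is read as zero.
\end{enumerate}
If $g\in G$ and $\hat g$ is a lift to $\bR$ of its action on the circle, then there is $i\in\bZ$ such that $g(p,q)=\Sigma^i(\hat gp,\hat gq)$ for all arcs $(p,q)$.
\end{proposition}

\begin{proof}
A finite subtree of $\wG$ with $n$ edges spans a full subcategory $A'$ of $\wA$. This is a graded gentle algebra whose surface is a disc with $n+1$ marked points, in the induced cyclic order. Its quiver is a tree, so shifting the projectives removes the grading, and $\per(A')\simeq\sD^b(\kk A_n)$ by \cite{AH,Ha}. The indecomposable objects are the graded paths, and irreducible maps move one endpoint to the next marked point \cite[Sections 2 and 5]{OPS}. We orient the circle in the direction of this movement. Label the Auslander--Reiten quiver $\bZ A_n$ by the pairs of integers $p<q<p+n+1$, with arrows increasing one coordinate by one, so that the residues of $p$ and $q$ modulo $n+1$ are the endpoints. Then the formula for $\Sigma$ and statements (1)--(3) are the standard description of $\sD^b(\kk A_n)$; see \cite{Ha}. Finally, identify $\bZ$ with the part of $L$ lying over the subtree.

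Two labellings that respect endpoints, $\Sigma$ and (1) differ by a single power of $\Sigma$. To see this, note that they differ by some power on each $\Sigma$-orbit. If two paths share an endpoint, then by (1) there is a nonzero map from one to exactly one shift of the other. Hence the two powers agree. Any two paths are connected by a chain of such pairs.

The category $\wT$ is the directed union of its full subcategories $\per(A')$. If we fix the label of one $P_e$, the previous paragraph shows that the labellings for the subtrees containing $e$ are compatible. This gives the identification. The last assertion follows by comparing this labelling with its transform under $g$ and $\hat g$.
\end{proof}

In particular, $G$ acts on $\oLa$ by homeomorphisms that commute with $\Sigma$ and $\sH$. The $G$-orbits in $\Lambda$ are the \emph{graded arcs} on $S$. We identify a set of graded arcs with the corresponding $G$-invariant subset of $\Lambda$.

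\begin{definition}\label{def:diagram}
Let $\tX\subseteq\Lambda$, and let $\oX$ be its closure in $\oLa$.
\begin{enumerate}
\item The \emph{Ptolemy condition} asks that, whenever $(p,q),(p',q')\in\tX$ and $p<p'\leq q<q'\leq p^+$, those of $(p,q')$ and $(p',q)$ that are arcs lie in $\tX$.
\item The \emph{fountain condition} asks that each $z\in\oX$ is the limit of a sequence of arcs $x_k\in\tX$ with $x_k\geq z$.
\end{enumerate}
A \emph{torsion diagram} is a $G$-invariant subset of $\Lambda$ satisfying both conditions.
\end{definition}

On $S$, the first condition is closure under smoothing intersections of degree one, including those at endpoints. The second says that any limit of arcs of $\tX$ can also be approached from the positive side at both ends.

\section{Contravariant-finiteness and the Ptolemy condition in the cover}\label{sec:cover}

The aim of this section is to prove the following.

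\begin{proposition}\label{prop:cover}
Let $\tX\subseteq\Lambda$ and $\tY=\{y\in\Lambda\mid\tX\cap\sH(y)=\emptyset\}$. Then $(\add\tX,\add\tY)$ is a torsion pair in $\wT$ if and only if $\tX$ satisfies the Ptolemy and fountain conditions.
\end{proposition}

A subset $F$ of a poset $E$ is \emph{cofinal} if each element of $E$ is less than or equal to an element of $F$.

\begin{lemma}\label{lem:contra}
The following are equivalent for $\tX\subseteq\Lambda$.
\begin{enumerate}
\item The subcategory $\add\tX$ is contravariantly finite in $\wT$.
\item For each arc $t$, the set $\tX\cap\sH(t)$ has a finite cofinal subset.
\item The set $\tX$ satisfies the fountain condition.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence of (1) and (2) follows from Proposition~\ref{prop:model}(1) and (2).

Assume (2) and let $z\in\oX$. Choose arcs $t_k\geq z$ converging to $z$. For large $k$ the open set $\sH(t_k)$ contains $z$, so $z$ lies in the closure of $\tX\cap\sH(t_k)$. This intersection is covered by finitely many closed sets $\{y\mid y\leq x\}$ with $x\in\tX\cap\sH(t_k)$. Hence there is $x_k\in\tX$ with $z\leq x_k\leq t_k$, which gives (3).

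Assume (3) and let $t$ be an arc. As $\sH(t)$ is open, each $z\in\oX\cap\sH(t)$ satisfies $z\leq x$ for some $x\in\tX\cap\sH(t)$. The sets $\{y\mid y\leq x\}$ are open when $x$ is an arc, and $\oX\cap\sH(t)$ is compact. A finite subcover gives (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We have $\add\tY=(\add\tX)^\perp$. By Lemma~\ref{lem:outer} and Proposition~\ref{prop:model}(3), $\add\tX$ is extension-closed if and only if $\tX$ satisfies the Ptolemy condition. Now apply Lemma~\ref{lem:contra} and Proposition~\ref{prop:IY}.
\end{proof}

\section{Hom-hammocks and factorisation properties of bands}\label{sec:bands}

\subsection{Hom-hammocks}
We first place the periodic lines in the combinatorial model.

\begin{lemma}\label{lem:hammock}
Let $\gamma$ be a graded closed curve and $\ell\in\gamma$. There is a unique pair of gaps $(\alpha,\beta)\in\oLa$, lying over the two ends of $\ell$, with the following properties.
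\begin{enumerate}
\item For an arc $x$, we have $\hom(x,N_\ell)=1$ if $x\in\sH(\alpha,\beta)$, and $\hom(x,N_\ell)=0$ otherwise.
\item If $x\leq x'$ are arcs in $\sH(\alpha,\beta)$, then each map $x\to N_\ell$ factors through $x'$.
\item The stabiliser of $\ell$ has a generator $g$ that acts on $\oLa$ coordinatewise, through an order automorphism fixing $\alpha$ and $\beta$. For $p\in L$ with $\beta^-<p<\alpha$, the sequence $(g^kp)_{k\in\bZ}$ decreases strictly from $\alpha$ to $\beta^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_k\in\Lambda$ be the graded subpath of $\ell$ with edges $e_{-k},\dots,e_k$. If $E$ is a finite set of edges, then $z_k$ and $N_\ell$ have the same restriction to the full subcategory of $\wA$ on $E$ for large $k$. By the adjunction between induction and restriction, $\Hom(-,z_k)$ and $\Hom(-,N_\ell)$ are then isomorphic on the thick subcategory generated by the $P_e$ with $e\in E$. Thus these functors agree on any given finite set of arcs for large $k$.

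Bands are nonzero, so $N_\ell$ is not acyclic by \eqref{eq:band}. Hence some arc $(p,q)$ has a nonzero map to $N_\ell$. For large $k$, the arc $z_k=(p_k,q_k)$ therefore satisfies $p\leq p_k<q\leq q_k<p^+$. The endpoints of $z_k$ converge on the circle to the ends of $\ell$. It follows that $z_k$ converges to a pair of gaps $(\alpha,\beta)$ with $p<\alpha<q<\beta<p^+$. A given arc lies in $\sH(z_k)$ for large $k$ if and only if it lies in $\sH(\alpha,\beta)$. Now (1) and (2) follow from Proposition~\ref{prop:model}, and (1) gives uniqueness.

A generator $g$ of the stabiliser fixes exactly two points of the circle, namely the ends of $\ell$. Let $\hat g$ be the lift that fixes their preimages in $\bR$. Then $g$ acts as $\Sigma^i\hat g$ for some $i$. Both $g$ and $\hat g$ preserve the set of arcs in $\sH(\alpha,\beta)$, so $i=0$. Between consecutive fixed points, each orbit of $\hat g$ is strictly monotone and tends to these fixed points. Replacing $g$ by $g^{-1}$ if necessary, we obtain (3).
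\end{proof}

From now on we also write $\ell$ for the point $(\alpha,\beta)\in\oLa$. By (1), this is compatible with $G$ and $\Sigma$. The proof also shows that both ends of $\ell$ are approached on the circle by marked points from both sides.

\subsection{Factorisation properties}
Every object of $\sD(\wA)$ has a semi-free resolution $Z$. This is the directed union of its finitely generated semi-free submodules $Z_j$, which lie in $\wT$. We use this in both of the next two proofs.

\begin{lemma}\label{lem:end}
For $\ell$ as in Lemma~\ref{lem:hammock}, we have $\Hom(N_\ell,N_\ell)=\kk$ and $\Hom(N_\ell,\Sigma^iN_\ell)=0$ for $i\neq0$.
\end{lemma}

\begin{proof}
Each $N_\ell(e)$ is finite-dimensional, so $N_\ell$ is the dual of the dg $\wA^{\mathrm{op}}$-module $DN_\ell$. For $Z=\bigcup Z_j$ as above,
\[
\Hom(Z,\Sigma^iN_\ell)\simeq DH^{-i}(Z\otimes_{\wA}DN_\ell)\simeq\varprojlim\Hom(Z_j,\Sigma^iN_\ell).
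\]
Hence a map to $\Sigma^iN_\ell$ is zero if it induces zero on $\Hom(x,-)$ for all arcs $x$. For $i\neq0$ the hammocks $\sH(\ell)$ and $\sH(\Sigma^i\ell)$ are disjoint, which gives the vanishing. An endomorphism of $N_\ell$ acts by a scalar on $\Hom(x,N_\ell)$ for each arc $x\in\sH(\ell)$. Any two such arcs have an upper bound in $\Lambda\cap\sH(\ell)$, so these scalars coincide by Lemma~\ref{lem:hammock}(2). The endomorphism is therefore this scalar.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $B$ and $B'$ be bands in different tubes. Then every map $B\to B'$ factors through $\pi z$ for some $z\in\wT$.
\end{proposition}

\begin{proof}
Write $B=B(\delta,\mu,r)$ and $B'=B(\gamma,\lambda,n)$. Let $\ell\in\gamma$ and $\theta$ be as in \eqref{eq:band}, and let $g$ be the generator inducing $\theta$. Put $N=N_\ell$ and $\varphi=(\theta-\lambda)^n$. There is a triangle
\[
\pi N\xrightarrow{\varphi}\pi N\to B'\to\Sigma\pi N .
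\]
Let $Z=\bigcup Z_j$ be a semi-free resolution of $N$. Since $B$ is perfect, any map $B\to\pi N$ factors through some $\pi Z_j$. It therefore suffices to show that $\Hom(B,\Sigma\varphi)$ is injective. By \eqref{eq:serre} and \eqref{eq:pullup}, this means that precomposition with $\varphi$ is surjective on
\[
\Hom(\pi N,B)\simeq\Hom(N,\pi^*B)\simeq\prod_{m\in\delta}W_m,\qquad W_m=\Hom(N,N_m^{\,r}).
\]
Under the adjunction, precomposition with $\theta$ sends $f\colon N\to\pi^*B$ to $g(f)$, where we use $gN=N$ and $g\pi^*B=\pi^*B$. Thus $\theta$ acts factor by factor, through isomorphisms $W_m\to W_{gm}$. We show that $\theta-\lambda$ is surjective on the product over each $\langle g\rangle$-orbit in $\delta$.

\medskip\noindent\emph{Case 1: the orbit is infinite.} The product can be identified with $V^{\bZ}$ for a vector space $V$, with $\theta$ acting as the shift. Since $\lambda\neq0$, any system $v_{k-1}-\lambda v_k=w_k$ can be solved recursively in both directions, starting from $v_0=0$.

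\medskip\noindent\emph{Case 2: the orbit is finite.} A non-trivial power of $g$ preserves only one line in $\wG$, so the orbit is $\{\Sigma^i\ell\}$ for some $i$. If $i\neq0$, the factor is zero by Lemma~\ref{lem:end}. If $i=0$, then $\delta=\gamma$, and so $\mu\neq\lambda$. The block of $\pi^*B$ at $\ell$ is $N\otimes\kk[\theta]/(\theta-\mu)^r$. By Lemma~\ref{lem:end}, $W_\ell$ is therefore spanned by the maps $\rho\theta^j$, where $\rho\colon\pi N\to B$ is the quotient map. Since $\rho(\theta-\mu)^r=0$, the operator $\theta-\lambda$ is invertible on $W_\ell$.
\end{proof}

\section{Torsion pairs in \texorpdfstring{$\per(A)$}{per(A)}}\label{sec:main}

\begin{definition}\label{def:neutral}
Let $\tX$ be a torsion diagram, $\gamma$ a graded closed curve and $\ell\in\gamma$. We say that $\tX$ \emph{hits} $\gamma$ if $\tX\cap\sH(\ell)\neq\emptyset$, and that $\gamma$ is a \emph{limit} of $\tX$ if $\ell\in\oX$. A limit of $\tX$ is \emph{neutral} if $\tX$ does not hit it. The set of neutral curves is denoted by $\tN(\tX)$.
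\end{definition}

These notions do not depend on the choice of $\ell$. On the surface, $\tX$ hits $\gamma$ when there is a crossing of degree zero from an arc of $\tX$ to $\gamma$.

Let $\tY$ be as in Proposition~\ref{prop:cover}. For $U\subseteq\tN(\tX)\times\kk^*$ we define two subcategories of $\sT$ by listing their indecomposable objects.
\begin{itemize}
\item $\sX(\tX,U)$ contains the strings $\pi\tX$, the tubes in $U$, and all tubes on those limits of $\tX$ that $\tX$ hits.
\item $\sY(\tX,U)$ contains the strings $\pi\tY$ and the tubes $(\gamma,\lambda)\notin U$ such that $\tX$ does not hit $\gamma$.
\end{itemize}
In this section we prove the following precise form of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
The map $(\tX,U)\mapsto(\sX(\tX,U),\sY(\tX,U))$ is a bijection from the set of pairs consisting of a torsion diagram $\tX$ and a subset $U\subseteq\tN(\tX)\times\kk^*$ to the set of torsion pairs in $\per(A)$.
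\end{theorem}

\subsection{Approximations of bands}
Fix a torsion diagram $\tX$. Then $\tY$ is also $G$-invariant, and $\Hom(\pi\tX,\pi\tY)=0$ by \eqref{eq:cover}. By Proposition~\ref{prop:cover}, each $t\in\wT$ lies in a triangle
\begin{equation}\label{eq:triangle}
x_t\to t\to y_t\to\Sigma x_t\qquad\text{with }x_t\in\add\tX\text{ and }y_t\in\add\tY.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $B$ be a band on the graded closed curve $\gamma$.
\begin{enumerate}
\item We have $\Hom(\pi\tX,B)=0$ if and only if $\tX$ does not hit $\gamma$.
\item For $\ell\in\gamma$, the conditions $\Hom(B,\pi\tY)=0$, $\tY\cap\sH(\Sigma\ell)=\emptyset$ and $\ell\in\oX$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from adjunction, \eqref{eq:pullup} and Lemma~\ref{lem:hammock}(1). Together with \eqref{eq:serre}, the same argument shows that the first two conditions in (2) are equivalent.

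Write $\ell=(\alpha,\beta)$. An arc $t=(p,q)$ lies in $\sH(\Sigma\ell)$ if and only if $\alpha<p<\beta<q<\alpha^+$. In this case $\sH(t)$ is an open neighbourhood of $\ell$. If $\ell\in\oX$, then this neighbourhood meets $\tX$, so $t\notin\tY$.

Conversely, suppose that $\tY\cap\sH(\Sigma\ell)=\emptyset$, and let $t$ be any arc in $\sH(\Sigma\ell)$. Since $\Hom(y_t,\Sigma N_\ell)=0$, a nonzero map $t\to\Sigma N_\ell$ has nonzero composite with $x_t\to t$. Hence some indecomposable summand $x$ of $x_t$ lies in $\sH(t)\cap\sH(\Sigma\ell)$, which implies $\ell\leq x\leq t$. Letting $t$ tend to $\ell$ gives $\ell\in\oX$.
\end{proof}

The next lemma is the reason that bands impose no further condition on $\tX$.

\begin{lemma}\label{lem:approx}
If $\gamma$ is not a limit of $\tX$, then every band $B$ on $\gamma$ has a right $\add\pi\tX$-approximation.
\end{lemma}

\begin{proof}
Let $\ell=(\alpha,\beta)\in\gamma$ and let $g$ be as in Lemma~\ref{lem:hammock}(3). By Lemma~\ref{lem:limit}(2), there is an arc $(u_0,v_0)\in\sH(\ell)$ whose suspension lies in $\tY$. Put $(u_1,v_1)=g(u_0,v_0)$, so that $(v_1,u_1^+)\in\tY$. The arc $t=(u_0,v_1)$ lies in $\sH(\ell)$. By Lemma~\ref{lem:contra}, the set $\tX\cap\sH(t)$ has a finite cofinal subset $F$.

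Let $x=(p,q)\in\tX\cap\sH(\ell)$. After applying a power of $g$, we may assume that $u_1<p\leq u_0$. If $q>v_1$, then
\[
u_1<p<\alpha<v_1<q<\beta<u_1^+ .
\]
This gives $x\in\sH(v_1,u_1^+)$, contrary to the definition of $\tY$. Hence $q\leq v_1$, and so $x\in\sH(t)$. Choose $x'\in F$ with $x\leq x'\leq t$. Then $x'\in\sH(\ell)$ by convexity, and each map $x\to N_\ell$ factors through $x'$ by Lemma~\ref{lem:hammock}(2).

By $G$-invariance, each map from an arc of $\tX$ to any $N_m$ with $m\in\gamma$ factors through a $G$-translate of an element of $F$. Arcs are compact objects, so by adjunction and \eqref{eq:pullup} each map from $\pi\tX$ to $B$ is a finite sum of maps factoring through objects of $\pi F$. Thus the evaluation map $\bigoplus_{x'\in F}\Hom(\pi x',B)\otimes\pi x'\to B$ is a right approximation.
\end{proof}

\subsection{From diagrams to torsion pairs}

\begin{proposition}\label{prop:down}
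For a torsion diagram $\tX$ and any $U\subseteq\tN(\tX)\times\kk^*$, the subcategories $\sX=\sX(\tX,U)$ and $\sY=\sY(\tX,U)$ form a torsion pair in $\sT$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:limit}, we have $\Hom(\sX,\pi\tY)=0$ and $\Hom(\pi\tX,\sY)=0$. We claim that
\begin{itemize}
\item[$(*)$] if $B\in\sX$ and $B'\notin\sX$ are bands, then each map $B\to B'$ factors through $\add\pi\tX$.
\end{itemize}
Indeed, $B$ and $B'$ lie in different tubes, so the map factors through some $\pi z$ by Proposition~\ref{prop:factor}. Since $\Hom(B,\pi y_z)=0$, the image of \eqref{eq:triangle} under $\pi$ shows that it factors through $\pi x_z$.

No tube lies in both $\sX$ and $\sY$, so $(*)$ gives $\Hom(\sX,\sY)=0$. A string in ${}^\perp\sY$ lies in $\pi\tX$, because $\add\tX={}^\perp(\add\tY)$. A band in ${}^\perp\sY$ lies on a limit of $\tX$ by Lemma~\ref{lem:limit}(2). Every band on a limit belongs to $\sX$ or to $\sY$, so this one belongs to $\sX$. Thus $\sX={}^\perp\sY$, and in particular $\sX$ is extension-closed. Similarly, a string in $\sX^\perp$ lies in $\pi\tY$, and a band in $\sX^\perp$ lies in a tube outside $U$ on a curve that $\tX$ does not hit. Hence $\sY=\sX^\perp$.

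By Proposition~\ref{prop:IY}, it remains to find a right $\sX$-approximation of each indecomposable object. For a string $\pi t$ we take $\pi x_t\to\pi t$, whose cone lies in $\sY$. A band on a limit of $\tX$ lies in $\sX$ or in $\sY$, and we take the identity or the zero map. Any other band lies outside $\sX$ and has a right $\add\pi\tX$-approximation by Lemma~\ref{lem:approx}. By $(*)$, this is a right $\sX$-approximation.
\end{proof}

\subsection{From torsion pairs to diagrams}

\begin{proposition}\label{prop:up}
Let $(\sX,\sY)$ be a torsion pair in $\sT$. Then $\tX=\{x\in\Lambda\mid\pi x\in\sX\}$ is a torsion diagram, and the associated set $\tY$ satisfies $\pi\tY\subseteq\sY$.
\end{proposition}

\begin{proof}
The subcategory $\add\tX=\pi^{-1}(\sX)$ is $G$-invariant and extension-closed. Let $t$ be an arc. By Lemma~\ref{lem:AR} and Theorem~\ref{thm:objects}, the minimal right $\sX$-approximation of $\pi t$ involves no bands. It therefore has the form $f\colon\pi x\to\pi t$ with $x\in\add\tX$. Let $f_g\colon gx\to t$ be its finitely many nonzero components under \eqref{eq:cover}.

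Given $h\colon x'\to t$ with $x'\in\tX$, write $\pi h=fs$, and let $s_g\colon x'\to gx$ be the components of $s$. Comparing components at the identity of $G$ gives $h=\sum f_gs_g$. Hence $(f_g)\colon\bigoplus gx\to t$ is a right $\add\tX$-approximation. By Propositions~\ref{prop:IY} and~\ref{prop:cover}, $\tX$ is a torsion diagram. If $t\in\tY$, then $f=0$ by \eqref{eq:cover}, so $\pi t\in\sX^\perp=\sY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map is well defined by Proposition~\ref{prop:down}. It is injective because $\tX$ and $U$ can be read off from $\sX(\tX,U)$.

Let $(\sX,\sY)$ be a torsion pair and let $\tX$ be as in Proposition~\ref{prop:up}. Let $U$ be the set of tubes on neutral curves that are contained in $\sX$. Recall that $\sX$ contains every tube that it meets. Since $\pi\tY\subseteq\sY$, each band in $\sX$ lies on a limit of $\tX$ by Lemma~\ref{lem:limit}(2). Hence $\sX\subseteq\sX(\tX,U)$. Each string in $\sY$ lies in $\pi\tY$. Each band in $\sY$ lies in a tube outside $U$, on a curve that $\tX$ does not hit, by Lemma~\ref{lem:limit}(1). Hence $\sY\subseteq\sY(\tX,U)$, and therefore
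\[
\sX(\tX,U)={}^\perp\sY(\tX,U)\subseteq{}^\perp\sY=\sX .
\]
The two torsion pairs thus coincide.
\end{proof}

\section{t-structures and co-t-structures}\label{sec:t}

We now deduce Theorem~\ref{thm:B}. Note that $\Sigma$ takes bands on $\gamma$ to bands on $\Sigma\gamma$.

\begin{lemma}\label{lem:hit}
If $\gamma$ is a limit of a torsion diagram $\tX$, then $\tX$ hits $\Sigma\gamma$.
\end{lemma}

\begin{proof}
Let $\ell\in\gamma$. The fountain condition gives arcs $x_k\geq\ell$ in $\tX$ converging to $\ell$. The coordinates of $\ell$ are gaps, so $x_k\in\sH(\Sigma\ell)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In both statements the condition on $\tX$ is necessary, because $\tX$ records the strings in $\sX$.

(1) Suppose that $\Sigma\tX\subseteq\tX$. If $\gamma$ is a limit of $\tX$, then for each $i\geq1$ the curve $\Sigma^i\gamma$ is a limit, and $\tX$ hits it by Lemma~\ref{lem:hit}. Thus $\Sigma\sX\subseteq\sX$ for every $U$. It also follows that a closed curve has at most one neutral grading.

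Let $\ell=(\alpha,\beta)$ and $\ell'$ belong to neutral curves, possibly the same one, and suppose that their ends alternate on the circle. These ends are approached by marked points from both sides, so they give distinct gaps. Thus for some $i\in\bZ$ we have $\Sigma^i\ell'=(\alpha',\beta')$ with
\[
\alpha<\alpha'<\beta<\beta'<\alpha^+ .
\]
The point $\ell\in\oX$ is interior to $\sH(\Sigma^i\ell')$, so $\Sigma^{-i}\tX$ meets $\sH(\ell')$. As $\tX$ does not meet $\sH(\ell')$, we must have $i\geq1$. But then $\Sigma^{i-1}\ell'=((\beta')^-,\alpha')$ lies in $\oX$ and is interior to $\sH(\ell)$. Hence $\tX$ meets $\sH(\ell)$, a contradiction.

Therefore no two lifts of neutral curves have alternating ends. These curves are primitive, so they have simple and pairwise disjoint representatives. On a compact surface, a family of disjoint, pairwise non-homotopic simple closed curves is finite.

(2) Suppose that $\Sigma^{-1}\tX\subseteq\tX$. If $\gamma$ is a limit of $\tX$, then so is $\Sigma^{-1}\gamma$, and $\tX$ hits $\gamma$ by Lemma~\ref{lem:hit}. Hence $\tN(\tX)=\emptyset$. The bands in $\sX$ are then exactly those on limits of $\tX$, so $\Sigma^{-1}\sX\subseteq\sX$. This description also shows that the bijection between such diagrams and co-t-structures preserves and reflects inclusions. The diagrams do not depend on $\kk$.
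\end{proof}

\section{Torsion pairs for annuli}\label{sec:examples}

\subsection{Categories generated by a spherical object}
We explain how Theorem~\ref{thm:main} specialises to \cite[Theorems A and 9.1]{CSP}. Let $A=\kk[x]/(x^2)$ with $|x|=w$, and put $d=w-1$. The surface is an annulus with one marked point. Its core is homotopic to the unmarked boundary component, so there are no graded closed curves.

Here $L\simeq\bZ\times\bZ$ with the lexicographic order. Each arc is uniquely of the form $\Sigma^n[i,j]$, where $[i,j]=((0,i),(0,j))$ and $i<j$. A generator of $G$ acts by $[i,j]\mapsto\Sigma^d[i+1,j+1]$; the exponent is determined by the nonzero map $[1,2]\to\Sigma[0,1]$, which lifts $x$ up to shift. Up to suspension, the points of $\oLa\setminus\Lambda$ are the limits of $[i,j]$ as $j\to\infty$ with $i$ fixed. Such a point is approached from above by the arcs $\Sigma[h,i]$ as $h\to-\infty$. The fountain condition thus says that, for all $n$ and $i$,
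\[
\Sigma^n[i,j]\in\tX\text{ for infinitely many }j\ \Longrightarrow\ \Sigma^{n+1}[h,i]\in\tX\text{ for infinitely many }h .
\]

For $w\neq1$, the map $\Sigma^n[i,j]\mapsto(id-n-1,\,jd-n)$ identifies $\Lambda/G$ with the $d$-admissible arcs of \cite{CSP}. Both families above consist of arcs incident with $id-n-1$. Hence right fountains must be left fountains when $d>0$, and the reverse holds when $d<0$. The Ptolemy condition produces the arcs $\mathtt{e_1}$ and $\mathtt{e_2}$ of \cite[Sections 7 and 8]{CSP}, where they are identified with the admissible Ptolemy arcs.

For $w=1$, invariance and the Ptolemy condition say that $\tX$ is a union of layers $\{\Sigma^n[i,j]\mid i<j\}$. The fountain condition says that each layer forces the next one. This leaves the shifts of the standard t-structure and the two trivial torsion pairs.

\begin{remark}
Let $\sD^b(\kk A_n)/F$ be a Hom-finite, Krull--Schmidt orbit category, triangulated so that the projection is a triangle functor. The projection is dense and satisfies \eqref{eq:cover}. The proof of Proposition~\ref{prop:up} and the triangles \eqref{eq:triangle} then show that torsion pairs correspond to $F$-invariant sets of arcs satisfying the Ptolemy condition. This gives a uniform description in the settings of \cite[Theorem B]{CSP} and \cite{Ch,HJR1}.
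\end{remark}

\subsection{Discrete derived categories}
By \cite{Vo}, a connected derived-discrete algebra that is not piecewise hereditary of Dynkin type is Morita equivalent to a gentle algebra with one cycle and no bands. Its surface is an annulus, and Theorem~\ref{thm:main} gives the following.

\begin{corollary}
For such an algebra $A$, the torsion pairs in $\mathsf{K}^b(\mathsf{proj}\,A)$ are in bijection with the sets of graded arcs satisfying the Ptolemy and fountain conditions. If $A$ has finite global dimension, this classifies the torsion pairs in $\sD^b(\mathsf{mod}\,A)$.
\end{corollary}

\subsection{The Kronecker algebra}
Neutral curves already occur when $\sT\simeq\sD^b(\mathsf{coh}\,\mathbb{P}^1)$. Up to shift, the strings are the line bundles and the indecomposable torsion sheaves supported at $0$ or $\infty$. The bands are the shifts of the other indecomposable torsion sheaves. Let $\tX$ be the diagram of the standard t-structure $(\sD^{\leq-1},\sD^{\geq0})$. A skyscraper sheaf at $\lambda\in\kk^*$ receives no nonzero map from $\sD^{\leq-1}$ and has no nonzero map to a string in $\sD^{\geq0}$. Its curve is therefore neutral by Lemma~\ref{lem:limit}. Choosing a subset of $\kk^*$ gives the familiar tilt at the sheaves supported on that subset; compare \cite{GKR}.

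\end{document}
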